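\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{numba}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\V}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\sE}{\mathscr E}
\newcommand{\sD}{\mathscr D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{The Lipschitz geometry of rough path space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $p\ge2$ and $d\ge2$ the space of $p$-rough paths over $\R^d$, with Lyons' $p$-variation metric, is nowhere a Lipschitz manifold. It therefore carries no differentiable structure compatible with its metric. Likewise, no Lyons--Victoir extension is locally Lipschitz, and the bundle of controlled paths has no Lipschitz local trivialisation. For non-integer $p$ these obstructions disappear if less regularity is required. We construct an explicit global chart which is H\"older continuous in both directions and commutes with reparametrisation, and we show that the controlled paths form a trivial topological vector bundle. The results cover weakly geometric and branched rough paths of arbitrary order.
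\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of results}

A rough path consists of a path and finitely many postulated iterated integrals, which are tied together by Chen's relation \cite{Lyo98}. For $p<2$ nothing has to be postulated, and the $p$-rough paths form a Banach space. From $p=2$ on, they form a closed subset of a Banach space, cut out by polynomial equations. Above each point of this set lies Gubinelli's Banach space of controlled paths \cite{Gub04,Gub10}. One would like to know whether the equations define a manifold, and whether the controlled paths form a vector bundle over it. If so, the dependence of a rough differential equation on its driver could be studied with ordinary differential calculus.

Several theories have been built around the absence of such a structure. Lyons and Qian studied flows on rough path space \cite{LQ97}. Qian and Tudor described its tangent vectors for $2<p<3$ and found no local trivialisation \cite{QT11}. Bailleul obtained differentiability by working inside a single space of controlled paths \cite{Bai15}. Recently, Geller and Lyons constructed a linear space of perturbations of Young type \cite{GL26}. Ghani Varzaneh, Riedel, Schmeding and Tapia proved that the paths controlled by H\"older branched rough paths form a continuous field of Banach spaces \cite{GRST22}. They point out that no manifold structure on the base is known, and that the known trivialisation \cite[Remark 4.8]{FH20} does not yield a smooth bundle.

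For H\"older metrics with non-critical exponent, global parametrisations by Banach spaces exist. They are due to Tapia and Zambotti \cite{TZ20}, Bailleul and Hoshino \cite{BH21}, and Broux and Zambotti \cite{BZ22}, and the one in \cite{BH21} is locally bi-Lipschitz. These constructions decompose a path into time scales, so they rely on a clock which is fixed in advance. The $p$-variation metric, in which the theory was founded and in which \cite{LQ97,QT11,GL26} are set, has no clock. To our knowledge the question has remained open for this metric. We show that the answer is negative, even though every single $p$-rough path can be made H\"older continuous by a change of time.

Let $\Omega$ be the space of weakly geometric, general or branched $p$-rough paths over $\R^d$, with the inhomogeneous $p$-variation metric. Let $\V^q$ denote the Banach space of continuous paths of finite $q$-variation starting at $0$. Precise definitions are given in Section~\ref{sec:setting}. H\"older exponents always lie in $(0,1]$, and we put
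\[
 \theta_p=\frac{p-2}{p-1}<1 .
\]

\begin{theorem}\label{thm:A}
Let $p\ge2$ and $d\ge2$.
\begin{enumerate}
\item[(i)] Let $U$ be a non-empty open subset of $\Omega$, or of the subspace of geometric rough paths. Let $O$ be a relatively open subset of a convex set in a normed space. If $\mathsf j\colon U\to O$ and $\mathsf r\colon O\to\Omega$ are locally H\"older continuous with exponents $\theta_1,\theta_2$, and $\mathsf r\circ\mathsf j=\mathrm{id}_U$, then $\theta_1\theta_2\le\theta_p$. In particular, $U$ is not bi-Lipschitz equivalent to an open subset of any normed space.
\item[(ii)] Let $O\subset\V^p(\R^d)$ be non-empty and open. If $\sigma\colon O\to\Omega$ is locally $\theta$-H\"older and $\sigma(x)$ lies above $x$ for every $x\in O$, then $\theta\le\theta_p$.
\end{enumerate}
\end{theorem}

For $p=2$ this excludes H\"older charts altogether. For non-integer $p$ they do exist. Below, $\g_k$ is the component of degree $k$ of the Lie algebra underlying $\Omega$.

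\begin{theorem}\label{thm:B}
Let $p>2$ be non-integer. There is a bijection
\[
 \Psi\colon\Omega\to\bigoplus_{k=1}^{\lfloor p\rfloor}\V^{p/k}(\g_k)
\]
whose first component is the underlying path, which commutes with all increasing homeomorphisms of the time interval, and such that $\Psi$ and $\Psi^{-1}$ are H\"older continuous on bounded sets. If $2<p<3$, both are $\theta$-H\"older on bounded sets for every $\theta<(p-2)/p$.
\end{theorem}

Let $\sE\to\Omega$ be the bundle of controlled paths. We equip it with the $p$-variation version of the flat metric of \cite{GRST22}.

\begin{theorem}\label{thm:C}
Let $p\ge2$ and $d\ge1$.
\begin{enumerate}
\item[(i)] If $p$ is not an integer, there are a Banach space $B$ and a homeomorphism $\Omega\times B\to\sE$ over $\Omega$ which is a linear isomorphism on each fibre.
\item[(ii)] There is no non-empty open set $U\subset\Omega$ with a fibre-preserving, locally bi-Lipschitz homeomorphism $\sE|_U\to U\times B$, where $B$ is a normed space. This holds even if linearity on the fibres is not required.
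\end{enumerate}
\end{theorem}

We note some consequences, for $d\ge2$.
\begin{itemize}
\item Rough path space is a Lipschitz manifold if and only if $p<2$. For $p\ge2$, no open piece of it is a $C^1$ submanifold of the ambient Banach space, since a $C^1$ parametrisation of a submanifold is locally bi-Lipschitz. For the same reason it carries no Finsler structure whose distance is locally equivalent to the $p$-variation metric.
\item The map $x\mapsto\Psi^{-1}(x,0,\dots,0)$ is a Lyons--Victoir extension \cite{LV07} which loses no regularity, is H\"older continuous in $p$-variation and does not depend on the parametrisation. For $2<p<3$, the supremum of the H\"older exponents of all extensions lies between $(p-2)/p$ and $(p-2)/(p-1)$.
\item Theorem~\ref{thm:C}(i) gives the continuous field of \cite[Theorem 1.1]{GRST22} in $p$-variation, and shows that it is trivial.
\item Theorem~\ref{thm:C} also applies to the solutions of the linearised Chen relation, that is, to the tangent bundle (see \ref{par:controlled}). Qian and Tudor expected their tangent spaces not to form a fibre bundle \cite[Section 1]{QT11}. For the bundle considered here and non-integer $p>2$, this expectation is right in the Lipschitz category and wrong in the topological one.
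\end{itemize}
We do not determine the optimal exponent in the interval above. Theorems~\ref{thm:B} and~\ref{thm:C}(i) say nothing about integer $p$.

The obstruction arises as follows. A chart allows one to average nearby rough paths. We average the time translates of a small, rapidly rotating loop. The result stays close to these loops, so it encloses a definite area. On the other hand, Ramsey's theorem lets us assume that averaging commutes with moving the increments of a path along the time axis. This forces the average to be almost the canonical lift of a path which is too regular and too small to enclose that area.

The use of Ramsey's theorem on interlaced sets of integers comes from Kalton's work on the nonlinear geometry of Banach spaces \cite{Kal07}; see \cite{LPP18} for James spaces, the sequence analogues of $\V^p$. Lipschitz means are an established metric invariant, see \cite{Kov22}. The chart in Theorem~\ref{thm:B} is modelled on the paraproduct constructions of \cite{GIP15,BH21}, with convolution replaced by a nonlinear smoothing which needs no clock.

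In Section~\ref{sec:setting} we fix a framework which covers all the spaces above. Section~\ref{sec:obstruction} contains the obstruction and the proof of Theorem~\ref{thm:A}. The chart is constructed in Section~\ref{sec:chart}, and controlled paths are treated in Section~\ref{sec:bundles}.

\section{Rough paths in graded groups}\label{sec:setting}

We write $\lesssim$ for inequality up to a constant. The constant may depend on $p$, on the algebraic data, on fixed exponents and, where this is indicated, on a bounded set of rough paths.

\begin{numba}
Let $N=\lfloor p\rfloor$. Let $\g=\g_1\oplus\dots\oplus\g_N$ be a finite-dimensional real Lie algebra with $[\g_i,\g_j]\subset\g_{i+j}$, where $\g_k=0$ for $k>N$. Fix a Euclidean norm $|\cdot|$ on $\g$. Let $G$ be $\g$ with the Baker--Campbell--Hausdorff product, and denote its unit by $\mathbf 1$. Superscripts denote homogeneous components, so that
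\[
 (xy)^1=x^1+y^1,\qquad (xy)^2=x^2+y^2+\tfrac12[x^1,y^1].
\]
We write $G_k$ for the quotient of $G$ by the components of degree greater than $k$, and $x^{\le k}=x^{<k+1}$ for the image of $x$ in it. The subgroup $\g_k$ is central in $G_k$.

The dilations $x^k\mapsto r^kx^k$, $r>0$, are automorphisms. Each of these groups carries a continuous, symmetric, subadditive norm $\|\cdot\|$ which is homogeneous under dilations \cite{HS90}. It is comparable to $\max_k|x^k|^{1/k}$. A polynomial $P$ which is homogeneous of degree $k$ under dilations satisfies
\begin{equation}\label{eq:poly}
 |P(x)-P(y)|\lesssim\sum_{j\le k}|x^j-y^j|\,(\|x\|+\|y\|)^{k-j}.
\end{equation}
\end{numba}

\begin{numba}
For a function $a$ of the subintervals $I=[s,t]$ of $[0,1]$ we write $a_I=a_{s,t}$. We put $\|a\|_q=\sup(\sum_I|a_I|^q)^{1/q}$, the supremum being over all partitions. A path $X$ in $G$ has increments $X_{s,t}=X_s^{-1}X_t$. Let $\Omega(G)$ be the set of continuous paths with $X_0=\mathbf 1$ and $\|X^k\|_{p/k}<\infty$ for all $k$, where $X^k$ stands for $I\mapsto(X_I)^k$. Its metric is
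\[
 \rho(X,X')=\sum_k\|X^k-X'^k\|_{p/k}.
\]
The spaces $\Omega(G_k)$ are defined in the same way, with the same $p$. In particular $\Omega(G_1)=\V^p(\g_1)$.

Weakly geometric rough paths correspond to the free nilpotent group over $\R^d$. Lyons' general rough paths correspond to the group of truncated tensor series with scalar part $1$. Branched rough paths correspond to the truncated character group of the Connes--Kreimer Hopf algebra with $d$ labels. By \eqref{eq:poly} and H\"older's inequality, a graded polynomial change of coordinates changes $\rho$ by a factor which is bounded on bounded sets. Hence $\rho$ is equivalent on bounded sets to the usual metrics. In all three cases $[\g_1,\g_1]\ne0$ when $p,d\ge2$, and this is the only property used in Theorem~\ref{thm:A}. Theorem~\ref{thm:B} will be proved for every $G$.

The \emph{canonical lift} of a piecewise smooth path $x$ in $\g_1$ is the solution of $X^{-1}\mathrm dX=\mathrm dx$. The \emph{geometric} rough paths are the closure of the canonical lifts.
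\end{numba}

\begin{numba}
For $X,X'\in\Omega(G_k)$ and an interval $J$, put
\[
 \omega_X(J)=\sup\sum_I\|X_I\|^p,\qquad \eta_{X,X'}(J)=\sup\sum_I\|X_I^{-1}X'_I\|^p,
\]
with suprema over the partitions of $J$. Both functions are superadditive. The function $\omega_X$ is continuous \cite[Proposition 5.8]{FV10}, and $\omega_X^{1/p}$ is subadditive. Moreover,
\begin{equation}\label{eq:eta}
 |\omega_X^{1/p}-\omega_{X'}^{1/p}|\le\eta_{X,X'}^{1/p},\qquad
 \eta_{X,X'}(0,1)^{1/p}\lesssim\rho(X,X')^{1/k}\quad\text{on bounded sets}.
\end{equation}
The first bound is Minkowski's inequality. For the second, apply \eqref{eq:poly} and H\"older's inequality to the polynomials $(x^{-1}x')^j$, which vanish for $x=x'$.
\end{numba}

\begin{numba}\label{par:insert}
At most one interval of a partition contains a given point $u$ in its interior. Applying \eqref{eq:poly} to the group product on that interval gives, on bounded sets,
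\begin{equation}\label{eq:paste}
 \rho(X,X')\lesssim\rho_{[0,u]}(X,X')+\rho_{[u,1]}(X,X').
\end{equation}
Thus deleting the increments of $X$ on a short interval changes $X$ by little. Consequently, every non-empty open set of rough paths contains a path $X^*$ which is constant on some non-degenerate interval $T$. In an open set of geometric rough paths, $X^*$ can be taken to be a canonical lift.

Given such an $X^*$, let $\iota Y$ be the path with the increments of $X^*$ outside $T$ and with those of $Y$, affinely rescaled, on $T$. Let $\res$ denote restriction of the increments to $T$, followed by rescaling to $[0,1]$. Then $\iota\mathbf 1=X^*$ and $\res\circ\,\iota=\mathrm{id}$. The map $\res$ is $1$-Lipschitz, and $\iota$ is Lipschitz on bounded sets by \eqref{eq:paste}.
\end{numba}

\begin{numba}\label{par:controlled}
Let $H=H_1\oplus\dots\oplus H_N$ be a finite-dimensional $G$-module with $\g_iH_j\subset H_{i+j}$. A continuous path $Z$ in $H$ is \emph{controlled by} $X\in\Omega(G)$ if its remainder $R_{s,t}=Z_t-X_{s,t}^{-1}Z_s$ satisfies $\|R^k\|_{p/k}<\infty$ for all $k$. These paths form a Banach space $\sD_X$. We give $\sE=\bigsqcup_X\sD_X$ the metric
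\[
 \rho(X,X')+|Z_0-Z'_0|+\sum_k\|R^k-R'^k\|_{p/k}.
\]
A controlled path is the same as an initial value together with a continuous function $R$, with these variation bounds, such that
\begin{equation}\label{eq:chenR}
 R_{s,t}=X_{u,t}^{-1}R_{s,u}+R_{u,t}\qquad(s\le u\le t).
\end{equation}
Equivalently, $(X,R)$ is a rough path in the graded group $G\ltimes H$ with product $(x,v)(y,w)=(xy,y^{-1}v+w)$.

For the controlled paths of \cite{Gub10,GRST22}, the space $H_k$ is spanned by the forests of degree $N-k$, and $\langle h,x^{-1}Z\rangle=\langle x\star h,Z\rangle$. In the weakly geometric and general cases, words replace forests. In these examples $\g_1H_1\ne0$ as soon as $p\ge2$, and this is the only property used in Theorem~\ref{thm:C}.

If $H=\g$ with the adjoint action, then \eqref{eq:chenR} is the linearised Chen relation. It is the relation satisfied by the logarithmic derivative of $X_{s,t}$ along a curve of rough paths. We refer to the controlled paths with $Z_0=0$ as the tangent bundle. The proof of Theorem~\ref{thm:C} applies to it without change when $[\g_1,\g_1]\ne0$.
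\end{numba}

\section{Main obstruction result}\label{sec:obstruction}

In this section $p\ge2$, and $e,f\in\g_1$ satisfy $[e,f]\ne0$. For $\eps>0$, let $\cP_\eps$ be the set of canonical lifts $X$ of piecewise smooth paths in the span of $e$ and $f$ such that $\rho(X,\mathbf 1)<\eps$.

\begin{defn}
A \emph{$\theta$-mean} on $\cP_\eps$ assigns to each finite tuple $(X_1,\dots,X_L)$ in $\cP_\eps$ an element $\beta(X_1,\dots,X_L)$ of $\Omega(G_2)$, in such a way that
\begin{enumerate}
\item[(a)] $\beta$ is invariant under permutations of its arguments;
\item[(b)] $\beta(X,\dots,X)=X^{\le2}$;
\item[(c)] $\rho\big(\beta(X_1,\dots,X_L),\beta(X'_1,\dots,X'_L)\big)\le C\max_i\rho(X_i,X'_i)^\theta$, with $C$ independent of $L$.
\end{enumerate}
\end{defn}

All our negative results follow from the next theorem.

\begin{theorem}\label{thm:mean}
If $\theta>\theta_p$, there is no $\theta$-mean on $\cP_\eps$, for any $\eps>0$.
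\end{theorem}

\subsection{Test paths}

We use a lacunary version of the classical spiral which converges to a pure area path. Several frequencies are needed only to cover $p=2$. For $a\in(0,1]$ and $K\in\N$, let $\Gamma$ be the canonical lift of the $1$-periodic path
\[
 x_t=aK^{-1/2}\sum_{k=1}^K2^{-k/2}\big(\cos(2^{k+1}\pi t)\,e+\sin(2^{k+1}\pi t)\,f\big),\qquad t\in\R .
\]

\begin{lemma}\label{lem:spiral}
We have $\Gamma^2_{0,1}=\pi a^2[e,f]$. For $0\le t-s=h\le1$ and $\varphi\in\R$, uniformly in $a$ and $K$,
\[
 |\Gamma^1_{s,t}|\lesssim K^{-1/2}h^{1/2},\qquad
 |\Gamma^k_{s,t}|\lesssim a^kh^{k/2},\qquad
 |\Gamma^k_{s+\varphi,t+\varphi}-\Gamma^k_{s,t}|\lesssim K^{-1/2}h^{k/2}.
\]
\end{lemma}

\begin{proof}
By dilation we may take $a=1$. Put $\xi_k=2^{k+1}\pi$ and $\mu_k=\min\{1,2^kh\}$. Then $\sum_k2^{-k/2}\mu_k\lesssim h^{1/2}$, which gives all the bounds at level one. At level two,
\[
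 \Gamma^2_{s,t}=\frac{[e,f]}{2K}\sum_{k,l}2^{-(k+l)/2}\operatorname{Im}\Xi_{kl},\qquad
 \Xi_{kl}=\int_s^t\big(\mathrm e^{-\mathrm i\xi_kr}-\mathrm e^{-\mathrm i\xi_ks}\big)\dd\mathrm e^{\mathrm i\xi_lr}.
\]
For $[s,t]=[0,1]$ only the diagonal terms survive, and $\Xi_{kk}=\mathrm i\xi_k$. This gives the value of $\Gamma^2_{0,1}$. In general, $\Xi_{kk}$ depends only on $h$, and $|\Xi_{kk}|\lesssim2^kh$.

For $k\ne l$ we have $|\Xi_{kl}|\lesssim\mu_k\mu_l$. This is clear if $2^kh\le1$ and $2^lh\le1$. If $k>l$ and $2^kh>1$, direct integration gives the bound $2^{l-k}+\mu_l\lesssim\mu_l$. If $l>k$ and $2^lh>1$, integration by parts reduces the claim to the previous case. Hence the off-diagonal terms contribute $O(h/K)$, and the bounds hold at level two.

By Lyons' extension theorem and its continuity \cite[Theorems 2.2.1 and 2.2.2]{Lyo98}, used with exponent $2$, bounds of order $h^{k/2}$ for the first two levels of a signature extend to all levels. The same is true of bounds of order $K^{-1/2}h^{k/2}$ for the difference of two such signatures. Since $\Gamma^k$ is a homogeneous polynomial in the signature, \eqref{eq:poly} completes the proof.
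\end{proof}

Let $L$ be a power of two. Put $t_i=1-2^{-i}$, and call $[t_{i-1},t_i]$ the $i$-th \emph{slot}. For $A\subset\N$ with $|A|=L$, let $c_A\colon[0,1]\to[0,1]$ start at $0$, increase linearly by $1/L$ on each slot in $A$, and be constant elsewhere. For $\varphi\in L^{-1}\Z/\Z$ define
\[
 X(A,\varphi)_{s,t}=\Gamma_{\varphi+c_A(s),\,\varphi+c_A(t)}.
\]
By Lemma~\ref{lem:spiral} and $p\ge2$, we have $\rho(X(A,\varphi),\mathbf 1)\lesssim a$. We fix $a$ so small that all these paths lie in $\cP_\eps$. For the rest of the proof, implicit constants do not depend on $K$ or $L$, and $C_K$ denotes a constant which may depend on $K$.

\begin{lemma}\label{lem:three}
\begin{enumerate}
\item[(i)] $\rho(X(A,\varphi),X(A,0))\lesssim K^{-1/2}$.
\item[(ii)] If the elements of the disjoint sets $A$ and $B$ alternate, then $\rho(X(A,\varphi),X(B,\varphi))\le C_KL^{1/p-1}$.
\item[(iii)] Let $m\le L$ and $j_1<\dots<j_{L+m}$. If $A=\{j_1,\dots,j_L\}$ and $B=\{j_{m+1},\dots,j_{m+L}\}$, then $\rho(X(A,\varphi),X(B,\varphi+m/L))\lesssim(m/L)^{1/2}$.
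\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the last bound in Lemma~\ref{lem:spiral}.

For (ii), call the two paths $X$ and $X'$. Since $|c_A-c_B|\le1/L$ and $x$ is Lipschitz, we have $X'_{s,t}=\alpha_s^{-1}X_{s,t}\alpha_t$ with $\|\alpha_t\|\le C_K/L$. By \eqref{eq:poly},
\[
 |X'^k_I-X^k_I|\le C_KL^{-1}(\|X_I\|+L^{-1})^{k-1}.
\]
In any partition, at most $4L$ intervals contain an endpoint of one of the $2L$ slots in their interior. By H\"older's inequality, these contribute at most $C_K(L\cdot L^{-p})^{1/p}$ to $\|X'^k-X^k\|_{p/k}$. Every other interval lies in one of these slots, or both paths are constant on it. On each slot $\omega_X+\omega_{X'}\le C_KL^{-p}$. So the other intervals contribute at most $C_K(L^{1-p})^{k/p}$.

In (iii), the two paths have the same increments on $[t_{j_m},t_{j_L}]$. On each of the two remaining intervals, one path is constant and the other runs through a piece of $\Gamma$ of duration $m/L$. Now use Lemma~\ref{lem:spiral} and \eqref{eq:paste}.
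\end{proof}

\subsection{Averaging over translates}

We use Ramsey's theorem in the following form, see \cite[Proposition 2.7]{LPP18}. Given a map from the $n$-element subsets of $\N$ to a compact metric space, and $\delta>0$, there is an infinite subset of $\N$ on whose $n$-element subsets the map oscillates by less than $\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Suppose that $\beta$ is a $\theta$-mean with $\theta>\theta_p$. As $\cP_\eps$ is bounded, we may assume $\theta<1$. Put
\[
 Y(A)=\beta\big(X(A,\varphi):\varphi\in L^{-1}\Z/\Z\big).
\]
Lemma~\ref{lem:three} and the properties of $\beta$ give
\begin{align}
 \rho\big(Y(A),X(A,0)^{\le2}\big)&\lesssim K^{-\theta/2},\label{eq:Y1}\\
 \rho(Y(A),Y(B))&\le C_KL^{\theta(1/p-1)}&&\text{for $A,B$ as in (ii)},\label{eq:Y2}\\
 \rho(Y(A),Y(B))&\lesssim(m/L)^{\theta/2}&&\text{for $A,B$ as in (iii)}.\label{eq:Y3}
\end{align}
The last bound uses invariance under the permutation $\varphi\mapsto\varphi+m/L$.

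\emph{Step 1: removing the dependence on the slots.}
To integers $n_0<i_1<n_1<\dots<i_L<n_L$ assign the point
\[
 \big(Y(A)_{t_{n_0}},\dots,Y(A)_{t_{n_L}}\big),\qquad A=\{i_1,\dots,i_L\}.
\]
By \eqref{eq:Y1} it lies in a fixed compact subset of $G_2^{L+1}$. By Ramsey's theorem and compactness, there is a point $(Y_0,\dots,Y_L)$ with the following property. For each $\delta>0$ there is an infinite set of integers on which the assigned points are all within $\delta$ of $(Y_0,\dots,Y_L)$.

Choose $n_0<j_1<n_1<\dots<j_{2L}<n_{2L}$ in such a set. Let $S\subset\{1,\dots,2L\}$ have $L$ elements, and put $A(S)=\{j_s:s\in S\}$. Each of the $L+1$ gaps determined by $A(S)$ contains one of the $n_l$. Therefore
\[
 Y(A(S))_{t_{n_l}}\quad\text{is within $\delta$ of}\quad Y_{|S\cap[1,l]|}\qquad(0\le l\le2L).
\]
Restrict the partitions in \eqref{eq:Y1}--\eqref{eq:Y3} to the times $t_{n_l}$, and let $\delta\to0$. The three bounds then hold for the discrete paths $l\mapsto Y_{|S\cap[1,l]|}$.

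Write $Y_{k-1}^{-1}Y_k=u_k+z_k$ with $u_k\in\g_1$ and $z_k\in\g_2$, and put $y_k=u_1+\dots+u_k$. From \eqref{eq:Y1} and Lemma~\ref{lem:spiral} we obtain
\begin{equation}\label{eq:area}
 \|y\|_p\lesssim K^{-\theta/2},\qquad
 \Big|\sum_kz_k+\frac12\sum_{k<l}[u_k,u_l]-\pi a^2[e,f]\Big|\lesssim K^{-\theta/2}.
\end{equation}
We show that both sums in \eqref{eq:area} are small.

\emph{Step 2: the first sum.}
Apply \eqref{eq:Y2} with $S$ the odd numbers and with $S$ the even numbers. On $[2k-2,2k-1]$, the first discrete path has the increment $u_k+z_k$ and the second is constant. Hence
\begin{equation}\label{eq:vertical}
 \sum_k|z_k|\le L^{1-2/p}\Big(\sum_k|z_k|^{p/2}\Big)^{2/p}\le C_KL^{(p-2-\theta(p-1))/p}.
\end{equation}
Since $\theta>\theta_p$, this tends to zero as $L\to\infty$.

\emph{Step 3: the second sum.}
For a power of two $m\le L$, put $h=m/L$ and $\Delta_{m,j}=y_{(j+1)m}-y_{jm}$ for $0\le j<L/m$. Let
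\[
 D_m=\Big(\sum_j|\Delta_{m,j}|^p\Big)^{1/p},\qquad E_m=\Big(\sum_{j\ge1}|\Delta_{m,j}-\Delta_{m,j-1}|^p\Big)^{1/p}.
\]
By \eqref{eq:area}, $D_m\lesssim K^{-\theta/2}$. Apply \eqref{eq:Y3} with $S=\{1,\dots,L\}$ and $S=\{m+1,\dots,m+L\}$, on the intervals $[jm,(j+1)m]$. This gives $E_m\lesssim h^{\theta/2}$.

The vectors $2\Delta_{m,2j}$ and $2\Delta_{m,2j+1}$ equal $\Delta_{2m,j}\mp(\Delta_{m,2j+1}-\Delta_{m,2j})$. Thus
\[
 D_m\le2^{1/p-1}(D_{2m}+E_m).
\]
Since $\theta<1$ and $p\ge2$, we have $2^{1/p-1}2^{\theta/2}<1$. Downward induction from $m=L$ therefore gives $D_m\lesssim h^{\theta/2}$.

Now put $\mathcal A_m=\sum_{j<j'}[\Delta_{m,j},\Delta_{m,j'}]$. Then $\mathcal A_L=0$, and $\mathcal A_1$ is the sum to be estimated. By H\"older's inequality,
\[
 |\mathcal A_m-\mathcal A_{2m}|=\Big|\sum_j[\Delta_{m,2j},\Delta_{m,2j+1}]\Big|\lesssim h^{2/p-1}D_m^2 .
\]
Summing over $m$, we find
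\[
 |\mathcal A_1|\lesssim\sum_{n\ge0}2^{n(1-2/p)}\min\{2^{-n\theta},K^{-\theta}\}.
\]
The right-hand side does not depend on $L$. It tends to zero as $K\to\infty$, because $\theta>\theta_p\ge1-2/p$.

Letting first $L\to\infty$ and then $K\to\infty$ in \eqref{eq:area} gives $\pi a^2[e,f]=0$, a contradiction.
\end{proof}

\subsection{From means to charts}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i) Choose $X^*\in U$, $\iota$ and $\res$ as in \ref{par:insert}. Take a relative ball in $O$, centred at $\mathsf j(X^*)$, which is convex and on which $\mathsf r$ is $\theta_2$-H\"older. For small $\eps$, the map $\mathsf j\circ\iota$ is defined and $\theta_1$-H\"older on $\cP_\eps$, with values in this ball. Then
\[
 \beta(X_1,\dots,X_L)=\Big(\res\,\mathsf r\Big(\frac1L\sum_i\mathsf j(\iota X_i)\Big)\Big)^{\le2}
\]
is a $\theta_1\theta_2$-mean, and Theorem~\ref{thm:mean} applies.

(ii) Apply \ref{par:insert} in $\V^p(\g_1)$ and replace $\sigma$ by $\res\circ\,\sigma\circ\iota$. We may then assume that $\sigma$ is defined and $\theta$-H\"older on a ball centred at $0$. For $X_i\in\cP_\eps$ with $\eps$ small, let $\bar x=\frac1L\sum_iX_i^1$. Define $\beta(X_1,\dots,X_L)$ to have first level $\bar x$ and second level
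\[
 \sigma(\bar x)^2+\frac1L\sum_i\big(X_i^2-\sigma(X_i^1)^2\big).
\]
Each bracket is additive, being the difference of two second levels above the same path. So Chen's relation holds, and $\beta$ is a $\theta$-mean.
\end{proof}

\section{H\"older charts}\label{sec:chart}

Theorem~\ref{thm:B} is proved one level at a time, by means of the following result.

\begin{theorem}\label{thm:lift}
Let $2\le k<p$ be an integer. There is a map $\sigma_k\colon\Omega(G_{k-1})\to\Omega(G_k)$ with $\sigma_k(X)^{<k}=X$ and $\sigma_k(\mathbf 1)=\mathbf 1$ which commutes with increasing homeomorphisms of $[0,1]$. For every $0<b<1-k/p$ it satisfies, on bounded sets,
\begin{equation}\label{eq:lift}
 \|\sigma_k(X)^k-\sigma_k(X')^k\|_{p/k}\lesssim\eta_{X,X'}(0,1)^{b/p}.
\end{equation}
\end{theorem}

Throughout the section $X,X'\in\Omega(G_{k-1})$, $\omega=\omega_X$ and $\eta=\eta_{X,X'}$. Objects built from $X'$ carry a prime. We set $\omega(t,s)=\omega(s,t)$. For an interval or a point $I$, define the \emph{window}
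\[
 W_\ell(I)=\{r\in[0,1]:\omega(r,t)\le\ell\text{ for some }t\in I\}.
\]
It is a compact interval, and $\omega(W_\ell(I))^{1/p}\le\omega(I)^{1/p}+2\ell^{1/p}$. A \emph{$\lambda$-cell} is a compact interval $Q$ with $\omega(Q)\le\lambda$. By continuity and superadditivity, an interval with $\omega\lesssim\lambda$ is a union of boundedly many $\lambda$-cells.

\subsection{Smoothing at a single scale}

Without a clock there is no measure against which to average. We use maxima over windows instead. For a continuous real function $w$, put
\[
 S_\lambda w(t)=\frac1\lambda\int_\lambda^{2\lambda}\max_{W_\ell(t)}w\,\dd\ell .
\]
This operator commutes with adding constants and with multiplication by positive numbers. Dilating $X$ by $\lambda^{-1/p}$ divides $\omega$ by $\lambda$. We therefore state the estimates of this subsection for $\lambda=1$, and write $S=S_1$.

\begin{lemma}\label{lem:S}
Suppose that $w$ has oscillation $\lesssim1$ on every cell.
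\begin{enumerate}
\item[(i)] $|Sw-w|\lesssim1$.
\item[(ii)] For every cell $Q$ there is a measure $\nu$ of mass $\lesssim1$ on $W_2(Q)\setminus\operatorname{int}Q$ such that
\[
 |Sw(t')-Sw(t)|\le\int|\omega(r,t')-\omega(r,t)|\dd\nu(r)\qquad(t,t'\in Q).
\]
\item[(iii)] Let $\eps\le1/2$ and let $w'$ be continuous. If $|\omega-\omega'|\le\eps$ and $|w_{s,u}-w'_{s,u}|\le\eps$ on the subintervals of $W_3(t)$, then $|(Sw-w)(t)-(S'w'-w')(t)|\lesssim\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate.

For (ii) and $r\in W_2(Q)$, let $\psi(r)$ be the maximum of $w$ on the convex hull of $Q\cup\{r\}$. The function $\psi$ is continuous, constant on $Q$, and monotone on either side of $Q$. So $\nu=|\mathrm d\psi|$ has mass $\lesssim1$. For $t\in Q$ and $\ell\in[1,2]$, the window $W_\ell(t)$ contains $Q$. Hence the maximum of $w$ on it is the larger of the values of $\psi$ at its endpoints. The maxima on $W_\ell(t)$ and $W_\ell(t')$ thus differ by at most $\nu(W_\ell(t)\triangle W_\ell(t'))$. A point $r$ lies in this symmetric difference only if $\ell$ is between $\omega(r,t)$ and $\omega(r,t')$. Integrating in $\ell$ proves (ii).

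For (iii), put $M(\ell)=\max_{W_\ell(t)}w-w(t)$, and define $M'$ from $w'$ and $\omega'$. The function $M$ is non-decreasing, with $0\le M\lesssim1$ on $[0,3]$. For $\ell\in[1,2]$ we have $W_{\ell-\eps}(t)\subset W'_\ell(t)\subset W_{\ell+\eps}(t)$. Hence $M(\ell-\eps)-\eps\le M'(\ell)\le M(\ell+\eps)+\eps$, and we integrate in $\ell$.
\end{proof}

Since $r\notin\operatorname{int}Q$, the function $\omega(r,\cdot)$ is monotone on $Q$. The bound in (ii) is therefore additive in $[t,t']$, and it also bounds the total variation of $Sw$ on $[t,t']$. In particular, $Sw$ is continuous and has variation $\lesssim1$ on each cell.

We now define the \emph{smoothing} $F\colon[0,1]\to G_{k-1}$ of $X$ at scale $\lambda$, by induction on the degree $j$. Suppose that $F^{<j}$ has been defined and is continuous of bounded variation; for $j=1$ it is trivial. Let $\bar F$ be a lift of $F^{<j}$ to $G_j$ such that $\bar F^{-1}\mathrm d\bar F$ has no component of degree $j$. Thus $\bar F^j$ is the integral of a polynomial one-form along $F^{<j}$. Put
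\[
 w=(\bar F^{-1}X^{\le j})^j,\qquad F^{\le j}=\bar F\cdot S_\lambda w ,
\]
where $S_\lambda$ acts coordinatewise in a fixed basis of $\g_j$. The lift $\bar F$ is unique up to a central constant, and this constant cancels in $F^{\le j}$.

If $\lambda\ge\omega(0,1)$, then all windows equal $[0,1]$. In that case $F$ is constant, with a value independent of $\lambda$. We write $D_t=X_t^{-1}F_t$.

\begin{lemma}\label{lem:F}
The construction is well defined. For $\lambda=1$ it has the following properties, with a constant $\kappa\ge2$ depending only on $k$ and $p$.
\begin{enumerate}
\item[(i)] $\|D_t\|\lesssim1$.
\item[(ii)] For every cell $Q$ there is a measure $\nu$ of mass $\lesssim1$ on $W_2(Q)\setminus\operatorname{int}Q$ such that
\[
 |F_{t,t'}|\lesssim\int|\omega(r,t')-\omega(r,t)|\dd\nu(r)\qquad([t,t']\subset Q).
\]
\item[(iii)] $|D_t-D'_t|\lesssim\eta(W_\kappa(t))^{1/p}$.
\end{enumerate}
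\end{lemma}

\begin{proof}
We argue by induction on $j$. Since $\g_j$ is central, $(F^{\le j})^{-1}\mathrm dF^{\le j}=\mathrm dy$, where the components of $y$ are the functions $Sw$ from the first $j$ steps. We include in the induction the statement that the bound in (ii) holds for the total variation of $y$. This implies (ii), because that variation is $\lesssim1$ on a cell.

Put $\Xi=\bar F^{-1}X^{\le j}$. Then $\Xi^{<j}=(D^{<j})^{-1}$, $\Xi^j=w$, and $\Xi_u=\bar F_{s,u}^{-1}\,\Xi_s\,X^{\le j}_{s,u}$. Hence
\begin{equation}\label{eq:w}
 w_u-w_s\ \text{ is a fixed polynomial in }\ \bar F_{s,u},\ D_s^{<j}\text{ and }X_{s,u}.
\end{equation}
By the induction hypothesis, these arguments are bounded when $[s,u]$ is a cell. So Lemma~\ref{lem:S} applies to $w$. Its part (ii) gives the bound for $y^j=Sw$. Its part (i) gives (i), since the component of degree $j$ of $D^{-1}$ is $w-Sw$.

For (iii), let $\kappa_-$ be the constant for the degrees below $j$. Choose $\kappa$ so that $W_{\kappa_-}(W_3(t))\subset W_\kappa(t)$, and put $\eps=\eta(W_\kappa(t))^{1/p}$. By (i) we may assume that $\eps$ is small. For $s,u\in W_3(t)$, the quantities $\omega(s,u)$, $X_{s,u}$ and $D_s^{<j}$ then differ from their primed versions by $O(\eps)$. The same follows for $F^{<j}_{s,u}=(D_s^{-1}X_{s,u}D_u)^{<j}$.

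The paths $u\mapsto F^{<j}_{s,u}$ and $u\mapsto F'^{<j}_{s,u}$ have length $\lesssim1$ on $W_3(t)$. On paths of bounded length starting at $\mathbf 1$, the integral of a polynomial one-form is Lipschitz for the uniform distance, as one sees by integrating by parts. Hence $\bar F_{s,u}-\bar F'_{s,u}=O(\eps)$. By \eqref{eq:w}, the increments of $w$ and $w'$ on $W_3(t)$ differ by $O(\eps)$. Lemma~\ref{lem:S}(iii) now gives (iii) in degree $j$.
\end{proof}

\subsection{From one scale to all scales}

For $n\in\Z$, let $\lambda_n=2^{-np}$ and let $F(n)$ be the smoothing at scale $\lambda_n$. We measure its increments by
\[
 m_n(I)=\min\Big\{1,\ \frac{\omega(I)}{\lambda_n}+\sum_j2^{nj}|F(n)_I^j|\Big\}.
\]
Lemma~\ref{lem:F}(ii) and the subadditivity of $\omega^{1/p}$ give
\begin{equation}\label{eq:decay}
 m_n(I)\lesssim(\omega(I)/\lambda_n)^{1/p}.
\end{equation}
This is too weak to be summed over a partition whose intervals use different scales. The next lemma, an estimate of Carleson type, is what allows us to lose no regularity.

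\begin{lemma}\label{lem:carleson}
Let $q>1$. Let $\cI$ be a finite family of non-overlapping intervals, each with an integer $n=n(I)$. If an interval $J$ contains all the windows $W_{2\lambda_n}(I)$, then
\[
 \sum_{I\in\cI}\lambda_n\,m_n(I)^q\lesssim\omega(J).
\]
\end{lemma}

\begin{proof}
Intervals with $\omega(I)>\lambda_n$ contribute at most $\omega(J)$, and those with $\omega(I)=0$ contribute nothing. Sort the others into the classes
\[
 \cI_{n,l}=\{I:n(I)=n,\ \lambda_{n+l+1}<\omega(I)\le\lambda_{n+l}\},\qquad l\ge0 .
\]
For an interval $J'$, let $v_\mu(J')$ be the supremum of $\sum_i\omega(J_i)$ over finite families of non-overlapping $\mu$-cells $J_i\subset J'$. It is non-decreasing in $\mu$ and at most $\omega(J')$. We claim that
\begin{equation}\label{eq:telescope}
 \sum_{I\in\cI_{n,l}}\lambda_nm_n(I)\lesssim v_{\lambda_{n-2}}(J)-v_{\lambda_{n+l}}(J)+\sum_{I\in\cI_{n,l}}\omega(I).
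\end{equation}
For fixed $l$, the sum of the right-hand side over $n$ telescopes and is at most $(l+3)\,\omega(J)$. By \eqref{eq:decay}, $m_n(I)^{q-1}\lesssim2^{-l(q-1)}$ on $\cI_{n,l}$. So the lemma follows from the claim by summing over $l$.

To prove \eqref{eq:telescope}, go through $\cI_{n,l}$ from left to right. Split it into maximal consecutive groups whose convex hulls $Q_1,Q_2,\dots$ are $\lambda_n$-cells. The windows $Q_i^*=W_{2\lambda_n}(Q_i)$ lie in $J$ and are $\lambda_{n-2}$-cells. The hull of $Q_i\cup Q_{i+1}$ has $\omega>\lambda_n$. By superadditivity, $Q_i^*$ can therefore meet $Q_{i'}^*$ only if $|i-i'|\lesssim1$. After splitting $\cI_{n,l}$ into boundedly many subfamilies, we may assume that the $Q_i^*$ are disjoint.

By Lemma~\ref{lem:F}(ii), there is a point $r_i\in Q_i^*\setminus\operatorname{int}Q_i$ such that
\[
 \sum_{I\subset Q_i}\lambda_nm_n(I)\lesssim\sum_{I\subset Q_i}\Delta(I),\qquad \Delta([t,t'])=|\omega(r_i,t')-\omega(r_i,t)| .
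\]
Indeed, take the point which maximises the right-hand side, and note that $\omega(I)\le\Delta(I)$.

The points $r_i$ and the endpoints of the intervals $I$ cut $J$ into these intervals and some others, which we call gaps. Let $\bar Q_i$ be the hull of $Q_i\cup\{r_i\}$. Following $\omega(r_i,\cdot)$ across $\bar Q_i$ and using superadditivity on each gap, we get
\[
 \omega(\bar Q_i)\ge\sum_{I\subset Q_i}\Delta(I)+\sum_{\text{gaps }J'\subset\bar Q_i}\omega(J').
\]
Put $\mu=\lambda_{n+l}$. The $\bar Q_i$ are disjoint $\lambda_{n-2}$-cells, and they can be supplemented by $\mu$-cells in the remaining gaps. Hence
\[
 v_{\lambda_{n-2}}(J)\ge\sum_I\Delta(I)+\sum_{\text{gaps }J'}v_\mu(J').
\]
In the other direction, a cut point is interior to at most one member of a family of non-overlapping $\mu$-cells. There are at most three cut points for each $I$, and $\mu<2^p\omega(I)$. Hence
\[
 v_\mu(J)\le\sum_{\text{gaps }J'}v_\mu(J')+(1+3\cdot2^p)\sum_I\omega(I).
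\]
Subtracting the two inequalities gives \eqref{eq:telescope}.
\end{proof}

Put $M_n=m_n+m_{n+1}$. Both \eqref{eq:decay} and Lemma~\ref{lem:carleson} hold with $M_n$ in place of $m_n$. We measure the distance from $X$ to $X'$ near $I$, at scale $n$, by
\[
 \eps_n(I)=\min\Big\{1,\ \Big(\frac{\eta(W_{\kappa\lambda_n}(I))}{\lambda_n}\Big)^{1/p}\Big\}.
\]

\begin{corollary}\label{cor:weak}
Let $q>1$ and $0<\gamma<p$. Let $\cI$ be as in Lemma~\ref{lem:carleson}, and suppose that $\omega(I)\le\lambda_{n(I)}$ for all $I\in\cI$. Then, for $X,X'$ in a bounded set,
\[
 \sum_{I\in\cI}\lambda_n\,M_n(I)^q\,\eps_n(I)^\gamma\lesssim\eta(0,1)^{\gamma/p}.
\]
\end{corollary}

\begin{proof}
Fix $\eps\in(0,1)$ and consider the intervals with $\eps_n(I)>\eps$. Their windows $W=W_{\kappa\lambda_n}(I)$ satisfy $\omega(W)\lesssim\lambda_n<\eps^{-p}\eta(W)$. Going through them in order of decreasing scale, select a disjoint subfamily such that every window meets a selected window $W_*$ of scale $\lambda_*\ge\lambda_n$.

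The windows assigned in this way to $W_*$ lie in an interval $J_*$ with $\omega(J_*)\lesssim\lambda_*<\eps^{-p}\eta(W_*)$. Apply Lemma~\ref{lem:carleson} to each $J_*$, and also to $[0,1]$. As $\eta$ is superadditive, we obtain
\[
 \sum_{I:\,\eps_n(I)>\eps}\lambda_nM_n(I)^q\lesssim\min\{1,\eps^{-p}\eta(0,1)\}.
\]
Integrate this against $\gamma\eps^{\gamma-1}\mathrm d\eps$ over $(0,1)$.
\end{proof}

\subsection{Construction of the chart}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
For $x\in G_{k-1}$, let $\hat x\in G_k$ have the same components and zero top component. Put
\[
 g_n(t)=F(n)_t^{-1}F(n+1)_t=D(n)_t^{-1}D(n+1)_t .
\]
For all sufficiently negative $n$, the path $F(n)$ is constant and $g_n=\mathbf 1$. For these $n$ let $\tilde X(n)$ be the constant path $\widehat{F(n)}$, and continue by
\[
 \tilde X(n+1)_t=\tilde X(n)_t\,\widehat{g_n(t)}.
\]
Then $\tilde X(n)$ is a lift of $F(n)$ to $G_k$. In passing from $n$ to $n+1$, the top component of the increment over $I=[s,t]$ changes by
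\[
 P_n(I)=P\big(g_n(s),F(n)_I,g_n(t)\big),\qquad P(g,x,\tilde g)=\big(\hat g^{-1}\,\hat x\,\hat{\tilde g}\big)^k .
\]
The polynomial $P$ is homogeneous of degree $k$, and
\begin{equation}\label{eq:vanish}
 P(g,\mathbf 1,g)=0,\qquad P(\mathbf 1,x,\mathbf 1)=0 .
\end{equation}
By Lemma~\ref{lem:F}(i), $F(n)\to X$ uniformly and $\|g_n\|\lesssim2^{-n}$. So $P_n=O(2^{-n})$ uniformly as $n\to\infty$, and the increments of $\tilde X(n)$ converge uniformly. Their limit defines a continuous path $\sigma_k(X)$ above $X$, with
\[
 \sigma_k(X)^k_I=\sum_{n\in\Z}P_n(I).
\]
Every step commutes with reparametrisation, and $\sigma_k(\mathbf 1)=\mathbf 1$. It remains to prove \eqref{eq:lift}. Taking $X'=\mathbf 1$ there shows that $\sigma_k(X)\in\Omega(G_k)$.

Fix $I=[s,t]$. If $\omega(I)+\omega'(I)=0$, then all $P_n(I)$ and $P'_n(I)$ vanish. Otherwise, let $n_0$ be the largest integer with $\omega(I)+\omega'(I)\le\lambda_{n_0}$. We omit the argument $I$ from $P_n$, $M_n$ and $\eps_n$. Recall that $F(n)_I=D(n)_s^{-1}X_ID(n)_t$.

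Let $n\le n_0$, and dilate by $2^n$. The arguments of $P$ then become bounded. The identity $g_n(t)=F(n)_I^{-1}g_n(s)F(n+1)_I$ and the first relation in \eqref{eq:vanish} give $|P_n|\lesssim2^{-nk}M_n$. By Lemma~\ref{lem:F}(iii), the dilated arguments differ from their primed versions by $O(\eps_n)$. Exchanging $X$ and $X'$, we get
\[
 |P_n-P'_n|\lesssim2^{-nk}\min\{M_n+M'_n,\ \eps_n,\ \eps'_n\}
 \lesssim2^{-nk}\big(M_n^{1-b}\eps_n^b+(M'_n)^{1-b}(\eps'_n)^b\big).
\]

Let $n>n_0$, and dilate by $2^{n_0}$. The arguments of $P$ are again bounded, and $g_n=O(2^{n_0-n})$. Suppose that $\eps_{n_0}<1$. Lemma~\ref{lem:F}(iii) bounds the difference of $D(n)$ and $D'(n)$ at $s$ and $t$ by $O(2^{n-n_0}\eps_{n_0})$ in the normalisation of scale $n$. In the present normalisation it is therefore $O(\eps_{n_0})$. Together with the second relation in \eqref{eq:vanish} and symmetry, this gives in all cases
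\[
 |P_n-P'_n|\lesssim2^{-n_0k}\min\{2^{n_0-n},\ \eps_{n_0},\ \eps'_{n_0}\}.
\]
The sum over $n>n_0$ is $\lesssim2^{-n_0k}\min\{\eps_{n_0},\eps'_{n_0}\}^b$. By the choice of $n_0$ we have $M_{n_0}+M'_{n_0}\gtrsim1$. So this sum is dominated by the bound already obtained for $n=n_0$.

Since $b<1-k/p$, we can write $1-b=kq/p+c$ with $q>1$ and $c>0$. By \eqref{eq:decay}, $M_n+M'_n\lesssim2^{n-n_0}$ for $n\le n_0$. Hence $\sum_{n\le n_0}(M_n+M'_n)^c\lesssim1$, and
\[
 |\sigma_k(X)^k_I-\sigma_k(X')^k_I|^{p/k}\lesssim\sup_{n\le n_0}\lambda_nM_n^q\,\eps_n^{bp/k}+\sup_{n\le n_0}\lambda_n(M'_n)^q(\eps'_n)^{bp/k}.
\]
Sum over the intervals of a partition. Apply Corollary~\ref{cor:weak} with $\gamma=bp/k$, once to $X$ and once to $X'$. The result is $\lesssim\eta(0,1)^{b/k}$, which is \eqref{eq:lift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $p$ is not an integer, $N<p$. Define
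\[
 \Psi(X)=\big(X^1,\ X^2-\sigma_2(X^{<2})^2,\ \dots,\ X^N-\sigma_N(X^{<N})^N\big).
\]
Two lifts of the same path to a central extension differ by the increments of a central path. So the $k$-th entry belongs to $\V^{p/k}(\g_k)$. The inverse sends $(z^1,\dots,z^N)$ to the path defined recursively by $X^1=z^1$ and $X^k=z^k+\sigma_k(X^{<k})^k$.

By \eqref{eq:lift} and \eqref{eq:eta}, each $\sigma_k$ is bounded and $b/(k-1)$-H\"older on bounded sets, for every $b<1-k/p$. Hence $\Psi$ and $\Psi^{-1}$ are bounded and H\"older continuous on bounded sets. For $N=2$, any exponent $b<1-2/p$ is admissible. Both maps commute with reparametrisation because the $\sigma_k$ do.
\end{proof}

\section{Banach bundles of controlled rough paths}\label{sec:bundles}

We use the notation of \ref{par:controlled}.

\subsection{Failure of Lipschitz local triviality}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
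Choose $e\in\g_1$ and $f\in H_1$ with $e\cdot f\ne0$. In the Lie algebra of $G\ltimes H$, these are elements of degree one with non-zero bracket. Let $\cP_\eps\subset\Omega(G\ltimes H)$ be the corresponding set of canonical lifts. We regard elements of $\Omega(G\ltimes H)$ as controlled paths with $Z_0=0$.

The projection of $X_i\in\cP_\eps$ to $G$ has the form $x_ie$ with $x_i\in\V^p(\R)$. The map $x\mapsto xe$ is a bi-Lipschitz embedding of $\V^p(\R)$ into $\Omega(G)$.

Suppose that $\Theta=(\Theta_1,\Theta_2)\colon\sE|_U\to U\times B$ is a fibre-preserving, locally bi-Lipschitz homeomorphism. Choose $X^*\in U$ as in \ref{par:insert}. Write $\iota$ both for insertion into $X^*$ and for insertion into the zero controlled path over $X^*$. For small $\eps$, put
\[
 \beta(X_1,\dots,X_L)=\Big(\res\,\Theta^{-1}\Big(\iota\Big(\frac1L\sum_ix_ie\Big),\ \frac1L\sum_i\Theta_2(\iota X_i)\Big)\Big)^{\le2}.
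\]
Here $\res$ is applied to the pair $(X,R)$ of a controlled path. If $\eps$ is small, the argument of $\Theta^{-1}$ stays in a neighbourhood of $\Theta(\iota\mathbf 1)$ on which $\Theta^{-1}$ is Lipschitz. Since $\Theta_1(\iota X_i)=\iota(x_ie)$, the map $\beta$ is a $1$-mean. This contradicts Theorem~\ref{thm:mean}.
\end{proof}

\subsection{Topological triviality}

The chart $\Psi$ for $G\ltimes H$ is not linear on the fibres, so a different argument is needed. Let $\mathbb A_k$ be the Banach space of continuous $H_k$-valued functions on $\{s\le t\}$ which vanish on the diagonal and have finite $p/k$-variation. Write $\delta a_{s,u,t}=a_{s,t}-a_{s,u}-a_{u,t}$.

The next lemma uses the dyadic recursion of \cite{LV07,BZ22}. The additional point is that the clock $\tau$ only has to control one factor of each term.

\begin{lemma}\label{lem:sew}
Let $2\le k<p$, and let $\tau$ be an increasing homeomorphism of $[0,1]$. Consider the vector space of functions $C=\delta a$, with $a$ continuous and zero on the diagonal, such that
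\begin{equation}\label{eq:mixed}
 |C_{s,u,t}|\le c\sum_{i=1}^{k-1}(\tau_t-\tau_s)^{i/p}\,\mu([s,t])^{(k-i)/p}
\end{equation}
for some $c\ge0$ and some probability measure $\mu$. There is a linear map $\Lambda_\tau$ from this space to $\mathbb A_k$ with $\delta\Lambda_\tau C=C$ and $\|\Lambda_\tau C\|_{p/k}\lesssim c$, uniformly in $\tau$ and $\mu$.
\end{lemma}

\begin{proof}
By reparametrisation and scaling, assume that $\tau_t=t$ and $c=1$. Define a path $y$ on the dyadic rationals by $y_0=0$ and the following conditions on $r_{s,t}=a_{s,t}-(y_t-y_s)$. We require that $r_{0,1}=0$, and that $r$ takes the same value on the two halves of every dyadic interval $Q$. This value is $(r_Q-C_Q)/2$, where $C_Q$ is $C$ evaluated at the endpoints and the midpoint of $Q$. Thus $r$ depends only on $C$, and it does so linearly. For a dyadic interval $I$,
\begin{equation}\label{eq:ancestors}
 |r_I|\le\sum_{Q\supsetneq I}\frac{|I|}{|Q|}\,|C_Q| .
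\end{equation}

Let $J$ be an interval with dyadic rational endpoints. Put $h_J=(1+\inf_J\mu^*)^{(k-1)/p}$, where $\mu^*$ is the uncentred Hardy--Littlewood maximal function of $\mu$. If an interval $Q$ meets $J$, then $\mu(Q)\le(|Q|+|J|)\inf_J\mu^*$. So for $s,u,t\in Q$,
\begin{equation}\label{eq:CQ}
 |C_{s,u,t}|\lesssim h_J\,|Q|^{1/p}(|Q|+|J|)^{(k-1)/p}.
\end{equation}
Since $k<p$, \eqref{eq:ancestors} gives $|r_I|\lesssim h_J|I|^{1/p}|J|^{(k-1)/p}$ for dyadic $I\subset J$.

The maximal dyadic subintervals of $J$ form two chains, whose lengths increase geometrically from the endpoints towards a common point. Join the intervals of each chain, starting from the shortest, and then join the two chains. Using $\delta r=C$ and \eqref{eq:CQ} at each step, we obtain
\[
 |r_J|\lesssim h_J|J|^{k/p}.
\]
The weak type $(1,1)$ inequality for $\mu^*$ gives $\inf_J\mu^*\lesssim1/|J|$, and hence $|r_J|\lesssim|J|^{1/p}$. So $y$ is uniformly continuous and extends to $[0,1]$. The same inequality gives, for any partition with dyadic rational points,
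\[
 \sum_J|r_J|^{p/k}\lesssim\int_0^1(1+\mu^*)^{(k-1)/k}\dd t\lesssim1 ,
\]
because $(k-1)/k<1$. By continuity this holds for all partitions. Put $\Lambda_\tau C=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
Let $B_k=\bigoplus_{j\le k}\V^{p/j}(H_j)$. By induction on $k\le N$, we construct bounded operators $R^k_X\colon B_k\to\mathbb A_k$ of the form
\[
 (R_X^kz)_{s,t}=z^k_t-z^k_s+(T^k_Xz^{<k})_{s,t}
\]
which depend continuously on $X$ in operator norm and satisfy \eqref{eq:chenR} up to degree $k$. We start with $T^1_X=0$.

Let $\pi_i(x)$ be the part of the action of $x^{-1}$ which raises the degree by $i$. It is a homogeneous polynomial of degree $i$. In degree $k$, relation \eqref{eq:chenR} requires $\delta T_X^k=C_X$, where
\[
 (C_Xz)_{s,u,t}=\sum_{i=1}^{k-1}\pi_i(X_{u,t})\,(R_X^{k-i}z)_{s,u},\qquad z\in B_{k-1}.
\]
The function $C_Xz$ is of the form $\delta a$. Indeed, we may take for $a$ the degree $k$ remainder of the path with components $Z^j_t=(R^j_Xz)_{0,t}$ for $j<k$ and $Z^k=0$.

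Every $R\in\mathbb A_j$ satisfies $|R_{s,t}|\le\|R\|_{p/j}\,\mu([s,t])^{j/p}$ for some probability measure $\mu$. One may use the normalised Stieltjes measure of the variation of $R$ on $[0,t]$. For finitely many such functions, the average of their measures serves for all of them, up to a constant. Hence $C_Xz$ satisfies \eqref{eq:mixed} with $\tau_t$ proportional to $t+\omega_X(0,t)$ and $c\le c_X\|z\|$. By Lemma~\ref{lem:sew}, the equation $\delta T=C_X$ has a solution in the Banach space $\mathcal L$ of bounded operators from $B_{k-1}$ to $\mathbb A_k$. The class of this solution modulo the closed subspace $\mathcal L_0=\{T:\delta T=0\}$ depends only on $X$. Call it $\mathbf T_X$.

We show that $X\mapsto\mathbf T_X\in\mathcal L/\mathcal L_0$ is continuous. Fix $X$, and let $0<\eps=\rho(X,X')\le1$. Take $\tau_t$ proportional to
\[
 t+\omega_X(0,t)+\omega_{X'}(0,t)+\sum_j\big(\eps^{-1}\|X^j-X'^j\|_{p/j;[0,t]}\big)^{p/j}.
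\]
The terms of the last sum are continuous in $t$. To see this, note that on passing from $[0,t]$ to $[0,t']$, the intervals inside $[t,t']$ are controlled by $\omega_X+\omega_{X'}$, and only one further interval of a partition is affected. The value of the whole expression at $t=1$ is bounded independently of $X'$. By \eqref{eq:poly}, with constants depending on $X$,
\[
 |\pi_i(X'_{u,t})|\lesssim(\tau_t-\tau_u)^{i/p},\qquad|\pi_i(X_{u,t})-\pi_i(X'_{u,t})|\lesssim\eps\,(\tau_t-\tau_u)^{i/p}.
\]
So $(C_X-C_{X'})z$ satisfies \eqref{eq:mixed} with $c\lesssim(\eps+\sum_{j<k}\|R_X^j-R_{X'}^j\|)\,\|z\|$. The operator $\Lambda_\tau(C_X-C_{X'})$ represents $\mathbf T_X-\mathbf T_{X'}$. Its norm tends to zero as $X'\to X$, by Lemma~\ref{lem:sew} and the induction hypothesis.

By the Bartle--Graves theorem \cite{BG52}, a bounded linear surjection between Banach spaces has a continuous right inverse. Apply a continuous right inverse of $\mathcal L\to\mathcal L/\mathcal L_0$ to $\mathbf T_X$. This defines $T^k_X$ and completes the induction.

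Finally, let $B=H\oplus B_N$. Send $(X,h,z)$ to the path controlled by $X$ with initial value $h$ and remainder $(R^k_Xz)_{k\le N}$. This map is continuous and linear on the fibres. Conversely, let a controlled path with remainder $R$ be given. Once $z^{<k}$ is known, $R^k-T_X^kz^{<k}$ is additive by \eqref{eq:chenR}, and so it determines $z^k\in\V^{p/k}(H_k)$. This recursion gives the inverse map and shows that it is continuous.
\end{proof}

\end{document}
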